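\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\check{\mathbf C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Metastability of Truncated Heavy-Tailed Dynamical Systems\\ at Every Truncation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the exit of $X_j=X_{j-1}+\varphi_b\big(\eta a(X_{j-1})+\eta\sigma(X_{j-1})Z_j\big)$ from a domain of attraction, where $Z_j$ has tail index $\alpha>1$ and $\varphi_b$ clips a step at length $b$. Wang and Rhee showed that the exit time has exponent $1+\mathcal J(\alpha-1)$ in $1/\eta$, where $\mathcal J$ is the number of jumps needed to leave. Their theorem does not determine the exit time at the thresholds where $\mathcal J$ changes. For smooth nondegenerate systems in any dimension, we remove every restriction on the threshold. We prove an exponential limit law, convergence of all moments, and sharp asymptotics for the mean and the exit location, also when $b$ moves with $\eta$. At a critical threshold the integer hierarchy can fail. In dimension one, if the boundary is exactly $k$ clipped jumps away, the exponent is $1+k(\alpha-1)+\min\{(k-1)(1-1/(\alpha\wedge2)),\,\alpha-1\}$, and we identify the prefactor.
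\end{abstract}

\section{Introduction}

The classical theory of metastability describes how a small light-tailed perturbation carries a dynamical system out of a basin of attraction after an exponentially long time \cite{FW}. Under regularly varying noise the time is polynomial, and the exit is caused by one large jump \cite{IP}. Truncating the steps, as gradient clipping does in stochastic gradient descent, can make one jump insufficient. Events that require several jumps were analyzed for random walks in \cite{RBZ}. Wang and Rhee \cite{WR} extended that analysis to stochastic difference equations and found the joint limit law of the exit time and location; see \cite{WOR} for a preliminary version and \cite{WR2} for a follow-up. In all of these exit results the exponent is $1+\mathcal J(\alpha-1)$ with an integer $\mathcal J$.

The integer $\mathcal J$ changes along a sequence of thresholds $b_1>b_2>\cdots$, and the exit theorem \cite[Theorem 2.8]{WR} stops short of these transition points. At $b=b_k$, either one of its two regularity conditions fails, or its rate constant is zero and it gives only a lower bound on the exit time. These are natural parameter values: in dimension one, $b_k=r/k$, where $r$ is the distance to the boundary. To our knowledge the exit time at these thresholds has not been determined. Our contributions are the following.

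\begin{itemize}
\item \textbf{An exit theorem for all thresholds.} Theorem~\ref{thm:main} gives the limit law, the moments and the sharp rate whenever $b=b(\eta)$ tends to a point of $(0,\infty)$. Nothing is assumed about how the set reachable by $k$ jumps touches the boundary.
\item \textbf{New exponents.} Corollaries~\ref{cor:regular} and~\ref{cor:one} evaluate the rate at $b_k$. If the order of contact $\rho$ satisfies $0<\rho<\alpha\vee(2\alpha-2)$, the exponent lies strictly between those of $k$ and $k+1$ jumps. The prefactor is then a moment of a Gaussian or stable functional.
\end{itemize}

\subsection{Overview of the Paper}

\noindent\textbf{The mechanism.} Consider dimension one with $r=kb$. Between $k$ maximal jumps the drift takes back a distance proportional to the waiting times, so the jumps alone fall just short. The shortfall can be covered by the ordinary fluctuation of the chain, whose size is $s=\eta^{1-1/(\alpha\wedge2)+o(1)}$. For this, all $k-1$ waiting times must be of order $s$, which costs a factor $s^{k-1}$. The alternative is one more large jump, which costs $\eta^{\alpha-1+o(1)}$. The cheaper option sets the exponent. For example, when $\alpha=3$ the exponent is $5$ for $b$ slightly above $r/2$ and $7$ for $b$ slightly below, but it is $11/2$ at $b=r/2$.

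For sums of clipped independent variables, the interplay of $k$ maximal jumps with ordinary fluctuations was identified by Chakrabarty \cite{Ch}. Chong and Borovkov \cite{CB} described the whole transition near multiples of the clipping level. We take this idea from them. In their scalar setting there is no drift, the waiting times are unconstrained, and at an exact multiple the fluctuation changes only a constant.

\medskip\noindent\textbf{The method.} At a critical threshold the exit probability is sensitive to displacements of size $s$. Sample-path large deviations do not resolve this scale, and the chain does not regenerate on a fixed neighborhood of the origin to the accuracy required. We instead condition on $k$ nearly maximal jumps and linearize along the resulting path. The linearization fails with a probability that is negligible \emph{relative} to the conditional exit probability, at every scale between $s$ and $1$. A change of measure then shows that the linearization error does not affect the tail of the linear functional, even in its moderate deviation zone. This step is what lets us avoid any hypothesis on the contact.

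Section~\ref{sec:results} states the results. Section~\ref{sec:lemmas} collects technical lemmas, and Section~\ref{sec:proof} contains the metastability analysis.

\section{Main Results}\label{sec:results}

Let $\Sp$ be the unit sphere of $\R^m$ and $\omega$ its surface measure (counting measure if $m=1$). The letters $C,c$ denote positive constants that may change from line to line. Our formulas involve an auxiliary cutoff $\delta>0$. We write $o_*(1)$ for a quantity such that $\lim_{\delta\downarrow0}\limsup_{\eta\downarrow0}|o_*(1)|=0$. Proofs are given in Sections~\ref{sec:lemmas} and~\ref{sec:proof}.

\subsection{Setting}

Let $Z_j$, $j\in\mathbb Z$, be iid copies of a random vector $Z$ in $\R^m$, and let $\varphi_b$ be the projection onto the closed ball of radius $b$ about $0$. Under $\P_x$, let $X_0=x$ and
\[
X_j=X_{j-1}+\varphi_b\big(\eta a(X_{j-1})+\eta\sigma(X_{j-1})Z_j\big),\qquad \tau=\min\{j\ge0:X_j\notin I\}.
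\]
Let $y_t(x)$ be the flow of $a$, and put
\[
H(r)=\P(|Z|>r),\qquad \Lambda(u)=\eta^{-1}H(u/\eta),\qquad \lambda=\Lambda(1).
\]

\begin{assumption}[Noise]\label{A1}
$\E Z=0$, and $H$ is regularly varying with index $-\alpha<-1$. There is a continuous $f>0$ on $\Sp$ such that, as $r\to\infty$, uniformly over Borel sets $B\subseteq\Sp$,
\[
\P\big(|Z|>r,\ Z/|Z|\in B\big)=(1+o(1))\,H(r)\int_Bf\,d\omega .
\]
\end{assumption}

\begin{assumption}[Coefficients]\label{A2}
The drift $a$ is $C^2$, and $\sigma:\R^m\to\R^{m\times m}$ is Lipschitz and invertible. The functions $a,Da,D^2a,\sigma,\sigma^{-1}$ are bounded.
\end{assumption}

\begin{assumption}[Domain]\label{A3}
$I$ is a bounded, open, forward invariant set containing $0$. Every orbit in $I$ tends to $0$, and the eigenvalues of $Da(0)$ have negative real parts. There is a $C^2$ function $\psi$ with bounded derivatives such that $I=\{\psi>0\}$, $\partial I=\{\psi=0\}$, $\nabla\psi\ne0$ on $\partial I$, and $a\cdot\nabla\psi\ge\kappa\psi$ in $I$ near $\partial I$ for some $\kappa>0$. Each component of $\partial I$ is either \emph{transversal} ($a\cdot\nabla\psi>0$ on it) or \emph{repelling} ($a\cdot\nabla\psi=0$ on it).
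\end{assumption}

Only the values of $a$ and $\sigma$ on $I$ affect the exit problem. For $m=1$, Assumption~\ref{A1} is ordinary two-sided regular variation. Assumption~\ref{A3} then covers every bounded well of a Morse potential, and every open subinterval of it that contains the minimum.

Let $\mu(dw)=\alpha f(w/|w|)|w|^{-\alpha-m}dw$. Define $q$ by writing the image of $\mu$ under $\sigma(x)$ as $\alpha q(x,v/|v|)|v|^{-\alpha-m}dv$. The function $q$ is continuous and bounded above and below.

Let $L^\eta$ be the two-sided walk that jumps by $\eta Z_j$ at time $\eta j$, and let $U(r)=\E[|Z|^2;|Z|\le r]$. Choose the \emph{fluctuation scale} $s=s(\eta)$ so that
\[
\Lambda(s)\to1\ \text{ if }\alpha<2,\qquad s=\sqrt\eta\ \text{ if }\E|Z|^2<\infty,\qquad s^2\sim\eta U(s/\eta)\ \text{ and }s/\eta\to\infty\ \text{ otherwise}.
\]
Then $s=\eta^{1-1/(\alpha\wedge2)+o(1)}$. By the functional central limit theorem, $L^\eta/s$ converges in the $J_1$ topology to a L\'evy process $L$. This is the centered stable process with L\'evy measure $\mu$ if $\alpha<2$, and a nondegenerate Brownian motion if $\alpha\ge2$.

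\subsection{First Exit Times and Locations}

A path with jumps $v_1,\dots,v_k$ and gaps $t_1,\dots,t_{k-1}\ge0$ has the \emph{landing points}
\[
z_1=v_1,\qquad z_{i+1}=y_{t_i}(z_i)+v_{i+1}.
\]
The \emph{critical thresholds} are $b_0=\infty$ and
\[
b_k=\inf\{b:\ z_k\notin I\text{ for some path with }\max_i|v_i|\le b\}.
\]
They decrease strictly to $0$ (Lemma~\ref{lem:geo}). From now on,
\begin{equation}\label{eq:b}
b=b(\eta)\to b_*\in(b_{k+1},b_k],\qquad k\ge0,\qquad l=k\vee1 .
\end{equation}
Every $b_*>0$ has this form. The exit rate will be the sum of two terms. To record the exit location, we call $g:\R^m\to[0,1]$ \emph{admissible} if it is continuous and is constant along each orbit that lies in a repelling component. For $m=1$ the second condition is void.

\medskip\noindent\textbf{Exit by $k+1$ jumps.} Given $w_1,\dots,w_{k+1}$ and $k$ gaps, consider the path whose $i$th jump is $\varphi_{b_*}(\sigma(x_i)w_i)$, where $x_i$ is the point from which that jump starts. Following \cite{WR}, put
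\[
\CC(g)=\int g(z_{k+1})\,\one\{z_1,\dots,z_k\in I,\ \psi(z_{k+1})<0\}\ \mu^{\otimes(k+1)}(dw)\,dt,\qquad \CC=\CC(1).
\]

\medskip\noindent\textbf{Exit by maximal jumps and a fluctuation.} For $\theta=(e,t)\in\Sp^l\times[0,\infty)^{l-1}$, let $(\xi_t)_{t\le0}$ be the path that rests at $0$ and then makes the jumps $be_1,\dots,be_l$ with gaps $t_i$, the last jump being at time $0$. Let $x_i$ be the starting points of its jumps. Put
\[
D(\theta)=\psi(z_l),\qquad \Theta_\delta=\{|D|\le\delta\},\qquad \fm(d\theta)=\prod_{i=1}^l b^{-\alpha}q(x_i,e_i)\,\omega(de_i)\prod_{i=1}^{l-1}dt_i .
\]
For small $\delta$ and $\theta\in\Theta_\delta$, let $\bar z=\bar z(\theta)$ be the point of $\partial I$ nearest to $z_l$. Solve the adjoint equation
\begin{equation}\label{eq:adj}
\dot p_t=-Da(\xi_t)^\top p_t
\end{equation}
for $t\le0$ with $p_0=-\nabla\psi(z_l)$. For $t>0$ put $\xi_t=y_t(\bar z)$. If $\bar z$ lies on a repelling component, solve \eqref{eq:adj} for $t>0$ with $p_{0+}=-\nabla\psi(\bar z)$. If it lies on a transversal component, put $p_t=0$ for $t>0$. With $h_\theta(t)=\sigma(\xi_t)^\top p_t$, define
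\[
N^\eta_\theta=\sup_{t\ge0}\int_{(-\infty,t]}h_\theta\cdot dL^\eta,\qquad N_\theta=\sup_{t\ge0}\int_{(-\infty,t]}h_\theta\cdot dL .
\]
Thus $D(\theta)$ is the shortfall of the jumps, and $N_\theta^\eta$ is the first-order outward push of all the other noise. Finally, put
\[
Q_\delta(g)=\int_{\Theta_\delta}g(\bar z(\theta))\,\P\big(N^\eta_\theta\ge D(\theta)\big)\,\fm(d\theta),\qquad Q_\delta=Q_\delta(1),
\]
and
\begin{equation}\label{eq:rate}
\gamma_\delta(g)=\eta\lambda^lQ_\delta(g)+\eta\lambda^{k+1}\CC(g),\qquad\gamma_\delta=\gamma_\delta(1).
\end{equation}
The second term in \eqref{eq:rate} is omitted if $\CC=\infty$.

\begin{theorem}[Exit at every threshold]\label{thm:main}
Let Assumptions~\ref{A1}--\ref{A3} and \eqref{eq:b} hold. Then $\CC>0$, and if $\CC=\infty$ then $Q_\delta/\lambda\to\infty$ for each small $\delta$. Moreover, uniformly for $x$ in compact subsets of $I$:
\begin{enumerate}
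\item[(a)] $\tau/\E_x\tau$ converges to a standard exponential variable, in law and with all moments;
\item[(b)] $\gamma_\delta\,\E_x\tau=1+o_*(1)$;
\item[(c)] for every admissible $g$ and every $t\ge0$,
\[
\E_x\big[g(X_\tau);\ \tau>t\,\E_x\tau\big]=e^{-t}\,\gamma_\delta(g)/\gamma_\delta+o_*(1).
\]
\end{enumerate}
\end{theorem}

Since $b$ may move with $\eta$, part (a) holds uniformly for $b$ in compact subsets of $(0,\infty)$. If $k\ge1$ and $b_*<b_k$, then $\Theta_\delta$ is empty for small $\delta$, and \eqref{eq:rate} is the rate found in \cite{WR}.

\subsection{Critical Exponents}

Let $b=b_k$ with $k\ge1$, so that $D\ge0$, and put $V(u)=\fm(D\le u)$. We say that the contact is \emph{regular of order} $\rho\ge0$ if, as $u\downarrow0$, we have $V(u)\sim V_0u^\rho$ with $V_0>0$ and $\fm(\,\cdot\mid D\le u)$ converges weakly to a probability measure $\Pi$. Reading $x_+^0$ as $\one\{x>0\}$, put
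\[
c_\theta=\int_\R\mu\{w:h_\theta(t)\cdot w>1\}\,dt,\quad A=\int\E(N_\theta)_+^\rho\,d\Pi,\quad B=\int c_\theta\,d\Pi,\quad J=\alpha\int_s^1\Lambda(u)u^{\alpha-1}du .
\]

\begin{corollary}\label{cor:regular}
Let the contact be regular of order $\rho$, and let $\rho_*=\alpha\vee(2\alpha-2)$. Then
\[
\frac1{\eta\lambda^k\,\E_x\tau}\sim
\begin{cases}
V_0A\,s^\rho,&\rho<\rho_*,\\
V_0B\,J,&\rho=\rho_*,\ \alpha<2,\\
V_0(A\,s^2+B\,J),&\rho=\rho_*,\ \alpha=2,\\
V_0A\,\eta^{\alpha-1}+\CC\lambda,&\rho=\rho_*,\ \alpha>2,\\
\CC\lambda,&\rho>\rho_*.
\end{cases}
\]
Each constant is positive and finite in the cases where it appears. In particular,
\[
\frac{\log\E_x\tau}{\log(1/\eta)}\to1+k(\alpha-1)+\min\Big\{\rho\Big(1-\frac1{\alpha\wedge2}\Big),\ \alpha-1\Big\}.
\]
\end{corollary}

\begin{corollary}[Dimension one]\label{cor:one}
Let $m=1$, $\sigma>0$ and $I=(-r',r)$ with $r<r'$. Take $\psi(x)=r-x$ near $r$. Then $b_k=r/k$, and the contact is regular of order $k-1$, with
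\[
V_0=\frac{\prod_{i=0}^{k-1}f(1)\big(\sigma(ib_k)/b_k\big)^\alpha}{(k-1)!\,\prod_{i=1}^{k-1}|a(ib_k)|}.
\]
The measure $\Pi$ is a point mass, and the corresponding $N_\theta$ is
\[
N=\sigma(0)\int_{-\infty}^0e^{-a'(0)t}\,dL_t+\one\{a(r)=0\}\,\sigma(r)\sup_{t\ge0}\int_0^te^{-a'(r)u}\,dL_u .
\]
Moreover, if $k-1<\rho_*$ and $kb=r+\zeta s$ for a fixed $\zeta\in\R$, then
\[
1/\E_x\tau\sim V_0\,\E(N+\zeta)_+^{k-1}\ \eta\lambda^ks^{k-1}.
\]
\end{corollary}

If $r=r'$, the contributions of the two endpoints add. As an example, if $\E Z^2=1$, $a(r)<0$ and $b=r/2$, then
\[
\frac1{\E_x\tau}\sim\frac{f(1)^2\,\sigma(0)^{\alpha+1}\sigma(b)^\alpha}{2\,b^{2\alpha}\,|a(b)|\sqrt{\pi|a'(0)|}}\ \eta^{3/2}\lambda^2 .
\]

\begin{corollary}[Contractive drift]\label{cor:multi}
Suppose that $a(x)\cdot x<0$ on $I\setminus\{0\}$, and let $r=\operatorname{dist}(0,\partial I)$. Then $b_k=r/k$. If $I$ is a ball centered at $0$, the contact is regular of order $(k-1)(m+1)/2$. If $|x|$ attains its minimum on $\partial I$ at a single, nondegenerate point, the contact is regular of order $k-1+k(m-1)/2$.
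\end{corollary}

\begin{remark}
Our assumptions on the system are stronger than those of \cite{WR}, which allow Lipschitz drift, singular $\sigma$ and arbitrary spectral measures. At a critical threshold the answer involves finer data: derivatives of $a$, the shape of $\partial I$, and the probability that jump directions fall in shrinking sets. We do not treat critical thresholds for degenerate systems. On a repelling component in dimension $m\ge2$, we identify the exit location only up to the flow.
\end{remark}

\section{Technical Lemmas}\label{sec:lemmas}

\subsection{Paths with Jumps}

After decreasing $\kappa$, linear stability and uniform attraction on compact sets give
\begin{equation}\label{eq:contr}
|y_t(x)-y_t(x')|\le Ce^{-\kappa t}|x-x'|
\end{equation}
for $x,x'$ in a compact subset of $I$, with $C$ depending on that subset. The forward orbit of such a subset is relatively compact in $I$.

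\begin{lemma}\label{lem:geo}
The $b_k$ are positive and decrease strictly to $0$. For $k\ge1$ the following hold.
\begin{enumerate}
\item[(a)] If $b<b_k$, the landing points of paths with $k$ jumps of length at most $b$ lie in a compact subset of $I$.
\item[(b)] There are $c,\delta_*>0$ with the following property. Let $|b-b_k|\le\delta_*$, $\theta=(e,t)$ and $0\le d_i\le b$. Let $z$ be the last landing point for the jumps $(b-d_i)e_i$ and the gaps $t$. Suppose that $\psi(z)\le\delta_*$, or that $D(\theta)\vee\max_id_i\le\delta_*$. Then the gaps are at most $1/c$, we have $p\cdot e_i\ge c$ at the time of the $i$th jump, and
\[
\psi(z)\ge D(\theta)+c\sum_id_i,\qquad D(\theta)\ge-C|b-b_k|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b<b'<b_k$. Changing one jump by at most $b'-b$ leaves its landing point in $I$. This proves (a).

Clearly $b_1=\operatorname{dist}(0,\partial I)$ and $b_k\le b_1/k$. Suppose inductively that $b_k<b_{k-1}$, and fix $b_k<b'<b''<b_{k-1}$. By (a) for $k-1$ and \eqref{eq:contr}, $z_k$ is Lipschitz in $v$ for $|v_i|\le b'$, uniformly in the gaps. Hence $F(b)=\inf\{\psi(z_k):|v_i|\le b\}$ is Lipschitz on $[0,b']$. Since $F(0)>0$, we get $b_k>0$, $F(b_k)=0$ and $D\ge-C|b-b_k|$. For $b$ slightly below $b_k$, some $z_k$ is within distance $b$ of $\partial I$. Therefore $b_{k+1}<b_k$, which continues the induction.

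If a gap $t_i$ is so long that $|y_{t_i}(z_i)|\le b''-b'$, then $z_k$ is also reached by at most $k-1$ jumps of length at most $b''$. By (a), $\psi(z_k)$ is then bounded below by a positive constant. So the gaps are bounded whenever $\psi(z_k)$ is small. By compactness, as $\delta_*\to0$ the paths in (b) approach the compact set of paths with $|v_i|\le b_k$ and $\psi(z_k)=0$.

Such a path minimizes $\psi(z_k)$. The gradient of $\psi(z_k)$ in $v_i$ is $-p$, evaluated at the $i$th jump, and it is nonzero because \eqref{eq:adj} is linear. Hence $|v_i|=b_k$ and $p$ is a positive multiple of $v_i$. Near these paths, the derivative of $\psi(z_k)$ in each $|v_i|$ is therefore at most $-c$. Integrating this bound proves (b).
\end{proof}

\begin{lemma}\label{lem:null}
We have $\CC>0$. If $k\ge1$, then replacing $\psi(z_{k+1})<0$ by $\psi(z_{k+1})\le0$ does not change $\CC$.
\end{lemma}

\begin{proof}
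Since $b_{k+1}<b_*\le b_k$, there is a path with $k+1$ jumps shorter than $b_*$ such that $z_1,\dots,z_k\in I$ and $z_{k+1}\notin I$. Perturbing it gives an open set of such paths with $\psi(z_{k+1})<0$. Hence $\CC>0$.

An unclipped jump has a Lebesgue density, and a clipped jump from $x$ has a density on the sphere of radius $b_*$ about $x$. So the last jump charges $\partial I$ only if that sphere meets $\partial I$ in a set of positive area. This happens for at most countably many $x$, because $\partial I$ has finite area and distinct spheres overlap in null sets. (For $m=1$ it happens for finitely many $x$.) An orbit in $I\setminus\{0\}$ is injective, so it avoids these points at almost every time $t_k$.

It remains to check that $z_k\ne0$ almost everywhere. This is clear if $m\ge2$ or $k=1$. Otherwise $\{z_k=0\}$ is charged only if the $k$th jump starts from $\pm b_*$, and this fails for almost every $t_{k-1}$.
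\end{proof}

We next record the properties of $h_\theta$. On a repelling component, $a\cdot\nabla\psi$ vanishes, so its gradient is $\chi\nabla\psi$ for a continuous function $\chi\ge\kappa$. Differentiating $\nabla\psi(\xi_t)$ shows that
\begin{equation}\label{eq:G}
p_t=-\nabla\psi(\xi_t)/G_t,\qquad G_t=\exp\int_0^t\chi(\xi_u)\,du\ge e^{\kappa t}\qquad(t>0).
\end{equation}
Before the first jump $\xi_t=0$, so $p_t$ also decays exponentially as $t\to-\infty$. Consequently, uniformly over $\Theta_\delta$ for small $\delta$ and $\eta$, we have $|h_\theta(t)|\le Ce^{-\kappa|t|}$, the function $h_\theta$ is Lipschitz between jump times, and $|h_\theta|\ge c$ just before the first jump. Away from jump times, $h_\theta(t)$ is continuous in $(\theta,b)$. In particular $c\le c_\theta\le C$.

\subsection{Estimates for the Noise}

We use Potter's bounds and Karamata's theorem \cite{BGT} in the following form. For large $r$, $x\ge1$ and $M>\alpha$,
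\begin{gather*}
cx^{-\alpha-1}H(r)\le H(xr)\le Cx^{-1}H(r),\qquad U(xr)\le CxU(r),\\
\E[|Z|;|Z|>r]\le CrH(r),\qquad \E[|Z|^{2M};|Z|\le r]\le Cr^{2M}H(r).
\end{gather*}
The choice of $s$ gives $s\ge c\sqrt\eta$, $\Lambda(s)\le C$ and $\eta U(s/\eta)\le Cs^2$. The next lemma is an inequality of Fuk--Nagaev type.

\begin{lemma}\label{lem:max}
Let $V_j$ be predictable matrices with $|V_j|\le c_j\le1$, where the $c_j$ are deterministic and $\eta\sum_jc_j\le t$. Let $M>\alpha$ and $c\eta^{9/10}\le r\le w$. Then $\sum_j\P(\eta c_j|Z_j|>r)\le Ct\Lambda(r)$, and
\begin{multline}\label{eq:trunc}
\P\Big(\sup_n\Big|\sum_{j\le n}\eta V_jZ_j\one\{\eta c_j|Z_j|\le r\}\Big|>w\Big)\\
\le C\Big(\frac rw\Big)^{2M}\big[t\Lambda(r)+(t\Lambda(r))^{2M}\big]+C\Big(\frac{ts(r\vee s)}{w^2}\Big)^M .
\end{multline}
Consequently,
\begin{equation}\label{eq:max}
\P\Big(\sup_n\Big|\sum_{j\le n}\eta V_jZ_j\Big|>w\Big)\le Ct\Lambda(w)+C\Big(\frac{ts(w\vee s)}{w^2}\Big)^M .
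\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $H(r/(\eta c_j))\le Cc_jH(r/\eta)$. Since $\E Z=0$, the norms of the conditional means of the truncated terms sum to at most $Crt\Lambda(r)$. Their conditional variances sum to at most $Ct\eta U(r/\eta)\le Cts(r\vee s)$. Their moments of order $2M$ sum to at most $Cr^{2M}t\Lambda(r)$. By the Burkholder--Rosenthal inequality \cite{Bu}, the moment of order $2M$ of the maximum of the centered sums is at most a constant times the $M$th power of the variance bound plus the sum of the moments. Markov's inequality gives \eqref{eq:trunc}. Taking $r=w$ gives \eqref{eq:max}, which is trivial when $t\Lambda(w)>1$.
\end{proof}

We call $w\le1$ a \emph{high level} if $w\ge cs^{1-\ep}$ for a fixed $\ep>0$. For a high level and $1\le t\le C\log(1/\eta)$, the right side of \eqref{eq:max} is at most $Ct\Lambda(w)$, once $M$ is chosen large.

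\begin{lemma}\label{lem:N}
The following hold for $\theta\in\Theta_\delta$, uniformly in (b) and (c).
\begin{enumerate}
\item[(a)] If $\theta_\eta\to\theta$, then $N^\eta_{\theta_\eta}/s\Rightarrow N_\theta$, where $N_\theta$ is computed with $b=b_*$. The limit has a continuous law that is unbounded above.
\item[(b)] For all $\ep',M>0$ there is $C$ such that, for small $\eta$ and $s\le u\le1$,
\[
|\P(N^\eta_\theta\ge u)-c_\theta\Lambda(u)|\le\ep'\Lambda(u)+C(s/u)^M .
\]
\item[(c)] Let $D=D(\theta)$, $u=|D|\vee s$ and $0<\ep<1/2$. Then $\P(N^\eta_\theta\ge D)\ge c\Lambda(u)$, and
\[
\P(N^\eta_\theta\ge D\pm u^{1+\ep})=(1+o_*(1))\,\P(N^\eta_\theta\ge D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N^\eta_\theta$ and $h=h_\theta$.

(a) Approximate $h$ in $L^1$ by a uniformly bounded step function of compact support. By \eqref{eq:max} with small $t$, replacing $h_{\theta_\eta}$ by this function changes $N^\eta_{\theta_\eta}/s$ by an amount that is small in probability. For step functions, the functional limit theorem applies. The integral of $h\cdot dL$ over $(-\infty,0]$ is a nondegenerate Gaussian or two-sided stable variable, independent of the rest of $N_\theta$. This gives the last assertion.

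(b) By \eqref{eq:max} we may assume that $u/s$ exceeds a large constant. Then $\Lambda(u)\le Cs/u$ is small. Regular variation and dominated convergence give
\begin{equation}\label{eq:riemann}
\sum_j\P(\eta h(\eta j)\cdot Z_j>u)=(c_\theta+o(1))\Lambda(u),
\end{equation}
uniformly for $u\ge s/2$. Fix a small $\ep''>0$. Call $j$ big if $\eta e^{-\kappa\eta|j|}|Z_j|>\vartheta u$, and choose $\vartheta$ much smaller than $\ep''$. By \eqref{eq:trunc}, the partial sums of the terms that are not big stay below $\ep''u$, except with probability $\ep''\Lambda(u)+C(s/u)^M$. Two big indices occur with probability at most $C_\vartheta\Lambda(u)^2$. Outside these two events, $N\ge u$ forces a single term to be at least $(1-\ep'')u$. With \eqref{eq:riemann}, this proves the upper bound.

For the lower bound, consider the event that term $j$ exceeds $(1+\ep'')u$ and the partial sums of the other terms stay in $[-\ep''u,\ep''u]$. These events are disjoint for different $j$, and each implies $N\ge u$. The two requirements are independent, and the second has probability at least $1-Cs/u$ by \eqref{eq:max}. Now use \eqref{eq:riemann} again.

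(c) The last paragraph gives $\P(N\ge C_0u)\ge c\Lambda(u)$ for a large constant $C_0$ and all $s\le u\le\delta$. This proves the first claim.

Suppose that $u>s^{1-\ep/2}$. If $D>0$, the second claim follows from (b). If $D<0$, all three probabilities tend to $1$ by \eqref{eq:max}. In the remaining case $u^{1+\ep}\le s^{1+\nu}$ with $\nu=\ep/4$. Since $\P(N\ge D)\ge c\lambda$, it is enough to show that, uniformly in $x\in\R$,
\begin{equation}\label{eq:tilt}
\P(N\ge x-s^{1+\nu})\le(1+o(1))\,\P(N\ge x)+o(\lambda).
\end{equation}

There are an interval $\mathcal T\subset(-\infty,0)$ of fixed length and a cone $\mathcal K$ of fixed aperture such that $h(t)\cdot z\ge c|z|$ for $t\in\mathcal T$ and $z\in\mathcal K$. Let $r$ be a large constant if $\alpha\ge2$, and let $r=s^{1+\nu}/\eta$ if $\alpha<2$. The sets $S_\pm=\{z\in\pm\mathcal K:|z|>r\}$ have probabilities $\pi_\pm$ of order $H(r)$. The number $n=H(r)/\eta$ grows at least like a positive power of $1/\eta$.

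Put $\vartheta=n^{-1/2-\nu/4}$. Independently for each $j$ with $\eta j\in\mathcal T$ and $Z_j\in S_-$, replace $Z_j$ with probability $\vartheta$ by a sample from the law of $Z$ given $Z\in S_+$. Call the new variables $\tilde Z_j$ and the new functional $\tilde N$. The new sequence has likelihood ratio $\prod_{\eta j\in\mathcal T}(1+\vartheta\phi(\tilde Z_j))$, where $\phi=(\pi_-/\pi_+)\one_{S_+}-\one_{S_-}$.

The sum $\sum\phi(\tilde Z_j)$ has bounded independent terms, mean $O(\vartheta n)$ and variance $O(n)$. By Bernstein's inequality, outside an event of probability $C\exp(-cn^{\nu/4})=o(\lambda)$, this sum is at most $n^{1/2+\nu/8}$ and there are at least $c\vartheta n$ replacements. On the remaining event the likelihood ratio is at most $\exp(n^{-\nu/8})$, and
\[
\tilde N-N\ge c\,\eta r\,n^{1/2-\nu/4}\ge s^{1+\nu}
\]
for either choice of $r$. This proves \eqref{eq:tilt}.
\end{proof}

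\subsection{Tracking the Flow}

Define the cores $K=\{\psi\ge\delta_0\}$ and $K'=\{\psi\ge\delta_0/2\}$. We fix $\delta_0$ so small that the following hold for small $\eta$.
\begin{itemize}
\item In the layer $\{0\le\psi\le2\delta_0\}$ we have $a\cdot\nabla\psi\ge\kappa\psi$. In the parts next to transversal components we also have $a\cdot\nabla\psi\ge c$.
\item The set $\{\psi\ge2\delta_0\}$ contains $0$ and the given compact set of starting points. It also contains all paths with at most $k-1$ jumps of length at most $b$, continued by the flow.
\item From every point of $I\setminus K$, one step leaves $I$ with probability at least $c\eta\lambda$.
\end{itemize}
The second item is possible by Lemma~\ref{lem:geo}(a). The third is achieved by a jump of fixed small length in a cone about the outward normal.

Let $T=\log^2(1/\eta)$ and $\ell=\lfloor T^2/\eta\rfloor$. Let $\tau'\le\tau$ be the first time at which the chain has either left $I$ or spent $T/\eta$ consecutive steps outside $K$.

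A \emph{window} is an interval $[n_0,n_1]$ of at most $1/\eta$ steps. Its \emph{deviation} is the maximum of $|X_n-y_{\eta(n-n_0)}(X_{n_0})|$ over the window. Summing \eqref{eq:contr} over consecutive windows of full length gives the following \emph{shadowing property}. If the chain starts in a compact subset of $I$ and all deviations are at most a small $w$, then it stays within $Cw$ of the flow. Here $C$ does not depend on the elapsed time. The property also holds for a start in the middle of a window.

\begin{lemma}\label{lem:track}
\begin{enumerate}
\item[(a)] For $t\le1$ and $\eta^{9/10}\le w\le1$, a window of $t/\eta$ steps has deviation greater than $w$ with probability at most the right side of \eqref{eq:max}, whatever its starting point.
\item[(b)] Let $w$ be a high level and $\psi(x)\ge w$. With probability at least $1-C\Lambda(w)$, the chain enters $K$ within $C\log(1/\eta)/\eta$ steps without leaving $I$.
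\item[(c)] Let $x\in K$, let $w$ be a small high level, and let $0\le R\le\log(1/w)$. Then
\[
\sum_{\ell/4\le n\le3\ell}\P_x\big(X_n\in K,\ |X_{n-\lceil R/\eta\rceil}|>w\big)\le C\ell\log(1/w)\Lambda(w).
\]
Also, with probability $1-o(1)$, we have $\tau'>3\ell$ and $|X_n|\le w$ for $\ell/8\le n\le3\ell$.
\item[(d)] For each $\ep_1>0$, all small enough $\delta_1>0$ have the following property. Call step $j$ \emph{large} if $\eta|Z_j|>\delta_1$. Outside an event of probability $o(\lambda^{k+1})$, there are at most $k+1$ large steps in $[0,3\ell]$, and every window in $[0,3\ell]$ without large steps has deviation at most $\ep_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clipping occurs with probability at most $Ct\lambda$. Otherwise, Gronwall's inequality bounds the deviation by $C\eta+C\max_n|\sum_{j\le n}\eta\sigma(X_{j-1})Z_j|$. Apply \eqref{eq:max}.

(b) The flow satisfies $\psi(y_t(x))\ge\min\{e^{\kappa t}\psi(x),2\delta_0\}$ for $x\in I$. Let $w_i=we^{\kappa i/2}$. Suppose that window number $i=0,1,\dots$ has deviation at most $cw_i$ for as long as $w_i\le\delta_0$. By induction, the chain stays in $I$ and $\psi\ge w_i\wedge\delta_0$ at the start of window $i$. By (a), the supposition fails with probability at most $C\sum_i\Lambda(w_i)\le C\Lambda(w)$.

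(c) Divide time into windows of full length, and call a window bad if its deviation exceeds $cw$. The expected number of bad windows up to time $3\ell$ is at most $C\eta\ell\Lambda(w)$, which tends to $0$. Consider a maximal run of good windows. By shadowing, $C\log(1/w)/\eta$ steps after its first visit to $K$ in this run, the chain satisfies $|X|\le w$, and it continues to do so until the run ends. Hence each run, and each bad window, contributes at most $C\log(1/w)/\eta$ indices $n$ to the sum. The initial run contributes none. Both claims follow.

(d) This is a version of \cite[Lemma 3.1]{WR}. The probability of $k+2$ large steps is $O((T^2\lambda)^{k+2})$. In a given window, the terms $\eta\sigma(X_{j-1})Z_j\one\{\eta|Z_j|\le\delta_1\}$ are bounded by $C\delta_1$. Their conditional means sum to $O(\lambda)$, and their conditional variances to $O(s)$. Freedman's inequality \cite{Fr} says that a real martingale with increments at most $r$ and total conditional variance at most $v$ reaches $x$ with probability at most $(ev/(rx))^{x/r}$. For small $\delta_1$ this bound is smaller than any prescribed power of $\eta$. Conclude as in (a), with a union bound over the starting times of the windows.
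\end{proof}

\section{Metastability Analysis}\label{sec:proof}

\subsection{Linearization along a Nearly Critical Path}

Fix $r\in[b-\delta,b+\delta]$. Partition $\Sp$ into small cells on which $e\mapsto|\sigma(x)e|$ is nearly constant, and apply Assumption~\ref{A1} in each cell. This shows that, on the event $\{\eta|\sigma(x)Z|>r\}$, the direction of $\sigma(x)Z$ has the density
\begin{equation}\label{eq:dens}
q_\eta(x,e)=(1+o(1))\,\eta\lambda\,r^{-\alpha}q(x,e),
\end{equation}
uniformly in $x$ and $e$.

Given $\mathbf j=(j_1<\dots<j_l)$ and $e\in\Sp^l$, define the \emph{forced law} $\P^{\mathbf j,e}$ as follows. At step $j_i$, draw the noise from its conditional law given that $\eta\sigma(X_{j_i-1})Z$ has length greater than $r$ and direction $e_i$. Leave all other steps unchanged. If an event $\mathcal A$ implies that these $l$ lengths exceed $r$, then
\begin{equation}\label{eq:force}
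\P_x(\mathcal A)=\int\E_x^{\mathbf j,e}\Big[\prod_{i=1}^lq_\eta(X_{j_i-1},e_i);\ \mathcal A\Big]\,\omega^{\otimes l}(de).
\end{equation}
Under the forced law, the increment at step $j_i$ is $(b-d_i)e_i+O(\eta)$ with a random $d_i\in[0,\delta]$. If $r\ge b$, then $d_i=0$. When $k=0$ we only use $r\ge b$.

We say that $\theta=(e,t)$ \emph{matches} $\mathbf j$ if $j_{i+1}-j_i=\lceil t_i/\eta\rceil$ for all $i$. Fix a small $\beta>0$, depending on the bounds for $a$, and then fix $0<\ep\le\min\{\kappa\beta/3,\ 1/(20(\alpha+1))\}$. For $\theta\in\Theta_\delta$ put
\[
u=|D(\theta)|\vee s,\qquad u_1=u^{1-\ep},\qquad R=\beta\log(1/u).
\]
Then $u_1$ is a high level and $\Lambda(u_1)\le Cu^\ep\Lambda(u)$. Note also that $\eta\le Cu^2$.

\begin{lemma}\label{lem:local}
Let $\delta$ and $\eta$ be small, and let $\theta\in\Theta_\delta$ match $\mathbf j$. Start the forced chain at time $n_0=j_1-1-\lceil R/\eta\rceil$ from a point of norm at most $u_1$. There is a random variable $N$ distributed as $N^\eta_\theta$ such that the following hold outside an event of probability $Cu^{\ep/2}\Lambda(u)$.
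\begin{enumerate}
\item[(i)] The chain stays in $K$ before time $j_l$, and $|X_{j_i-1}-x_i|\le C\delta^{9/10}$ for each $i$.
\item[(ii)] If $N\le D-u^{1+\ep}$, then the chain enters $K$ within $T/(2\eta)$ steps after $j_l$, without leaving $I$.
\item[(iii)] If $r\ge b$ and $N\ge D+u^{1+\ep}$, then the chain first leaves $I$ at a time $j_l+n$ with $0\le n\le R/\eta$, and $n=0$ in the transversal case. The exit point is within $Cu^{4/5}$ of $y_{\eta n}(\bar z)\in\partial I$. Until then, all unforced increments are shorter than $b/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift time so that $j_l=0$. Let $A_n=\sum_{j\le n}\eta h_\theta(\eta j)\cdot Z_j$, where independent copies of $Z$ are used at the forced indices and for $j\le n_0$. Put $N=\sup_{n\ge0}A_n$.

For $j\le0$, let $\xi_j$ and $p_j$ be the values at time $\eta j$ of the path and its adjoint, computed with the rounded gaps $\eta(j_{i+1}-j_i)$. For $j>0$, let them be the values at time $\eta j$ computed from $\theta$. Rounding changes $D$ by $O(\eta)$. It changes $h_\theta(\eta j)$ by $O(\eta)$, except at a bounded number of indices near the jumps. We call these indices exceptional, and include the forced indices among them.

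We work on the intersection of four events. In the first two, $j$ runs over the unforced indices in $(n_0,R/\eta]$.
\begin{itemize}
\item[(E1)] All $\eta|Z_j|$ and all partial sums of $\eta\sigma(X_{j-1})Z_j$ are at most $u_1$.
\item[(E2)] All partial sums of $\eta V_jZ_j\one\{|V_j|\le1\}$ are at most $u_1$, where $V_j=u^{-7/10}\big(p_j^\top\sigma(X_{j-1})-h_\theta(\eta j)^\top\big)$.
\item[(E3)] $|A_{n_0}|$ and $\sup_{n>R/\eta}|A_n-A_{\lfloor R/\eta\rfloor}|$ are at most $Ce^{-\kappa R}u_1\le Cu^{1+2\ep}$.
\item[(E4)] The terms of $A$ with exceptional indices have $\eta|Z_j|\le u^{1+2\ep}$.
\end{itemize}
By Lemma~\ref{lem:max}, the intersection fails with probability at most
\[
CR\Lambda(u_1)+C\eta\Lambda(u^{1+2\ep})\le Cu^{\ep/2}\Lambda(u).
\]
On (E1), no unforced step in $(n_0,R/\eta]$ is clipped.

\medskip\noindent\emph{Step 1: up to the last jump.} If $\beta$ is small, Gronwall's inequality shows that up to time $0$ the chain stays within $Ce^{CR}u_1\le u^{9/10}$ of the deterministic path with jumps $(b-d_i)e_i$. This gives (i).

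Let $d=\max_id_i$, and let $C_1$ be a large constant. If $d>C_1u^{9/10}$, then Lemma~\ref{lem:geo}(b) gives $\psi(X_0)\ge D+cd-Cu^{9/10}\ge u_1$. The conclusion of (ii) then follows from Lemma~\ref{lem:track}(b), and (iii) is void. So assume that $d\le C_1u^{9/10}$. Then $\Delta_j=X_j-\xi_j$ satisfies $|\Delta_j|\le Cu^{9/10}$ for $n_0\le j\le0$.

At an unforced step, Taylor's formula and \eqref{eq:adj} give
\begin{equation}\label{eq:lin}
p_j\cdot\Delta_j-p_{j-1}\cdot\Delta_{j-1}=\eta\,p_j^\top\sigma(X_{j-1})Z_j+O\big(\eta|\Delta_{j-1}|^2+\eta^2\big).
\end{equation}
At step $j_i$, the left side equals $-d_i\,p_{j_i}\cdot e_i+O(\eta)$. We sum over $n_0<j\le0$. The initial term satisfies $|p_{n_0}\cdot\Delta_{n_0}|\le Ce^{-\kappa R}u_1$. By (E2) and (E4), the coefficient $p_j^\top\sigma(X_{j-1})$ may be replaced by $h_\theta(\eta j)^\top$ at a total cost of $O(u^{1+2\ep})$. Finally, $\psi(X_0)=D-p_0\cdot\Delta_0+O(|\Delta_0|^2+\eta)$. Together with (E3), this yields
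\begin{equation}\label{eq:land}
\psi(X_0)=D-A_0+S+O(u^{1+2\ep}),\qquad S=\sum_id_i\,p_{j_i}\cdot e_i .
\end{equation}
Here $S\ge0$ by Lemma~\ref{lem:geo}(b), and $S=0$ if $r\ge b$.

\medskip\noindent\emph{Step 2: a transversal component.} In this case $N=A_0$, so \eqref{eq:land} gives (iii). In case (ii) it gives $\psi(X_0)\ge u^{1+\ep}/2$. Then $\psi(y_t(X_0))\ge\min\{u^{1+\ep}/2+ct,\ 2\delta_0\}$.

Require the deviation from this orbit to be at most $c'u^{1+\ep}$ for $t\le C_2u_1$, and at most $u_1$ for $t\le1$, where $c'$ is small and $C_2$ is large. By Lemma~\ref{lem:track}(a), this fails with probability at most
\[
Cu_1\Lambda(u^{1+\ep})+C(su^{-3\ep})^M+C\Lambda(u_1)\le Cu^{\ep}\Lambda(u).
\]
When it holds, the chain stays in $I$ and has $\psi\ge u_1$ after $\lfloor1/\eta\rfloor$ steps. Lemma~\ref{lem:track}(b) completes (ii).

\medskip\noindent\emph{Step 3: a repelling component.} Restart the comparison at time $0$ with $\xi_0=\bar z$ and $p_0=-\nabla\psi(\bar z)$. We have $|X_0-\bar z|\le Cu^{9/10}$. By Gronwall's inequality, $|\Delta_n|\le u^{4/5}$ for $0\le n\le R/\eta$. Since $\psi(\xi_n)=0$, formula \eqref{eq:G} gives $\psi(X_n)/G_{\eta n}=-p_n\cdot\Delta_n+O(u^{8/5})$. Summing \eqref{eq:lin} and using \eqref{eq:land}, we get
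\[
\psi(X_n)/G_{\eta n}=D-A_n+S+O(u^{1+2\ep}),\qquad0\le n\le R/\eta .
\]
By (E3), $N=\max_{0\le n\le R/\eta}A_n+O(u^{1+2\ep})$. This proves (iii). In case (ii), the chain stays in $I$ up to time $\lfloor R/\eta\rfloor$, and at that time $\psi\ge ce^{\kappa R}u^{1+\ep}\ge u_1$. Lemma~\ref{lem:track}(b) again completes the proof.
\end{proof}

\subsection{The Exit Probability in One Block}

\begin{proposition}\label{prop:block}
If $\CC=\infty$, then $Q_\delta/\lambda\to\infty$ for each small $\delta$. In all cases, for admissible $g$, uniformly over $x\in K$ and over intervals $W=(n,n+\ell]$ with $\ell/2\le n\le\ell$,
\begin{align}
\P_x(\tau'\in W)&\le(1+o_*(1))\,\ell\gamma_\delta,\label{eq:up}\\
\E_x[g(X_\tau);\ \tau=\tau'\in W]&\ge\ell\gamma_\delta(g)-o_*(1)\,\ell\gamma_\delta.\label{eq:low}
\end{align}
\end{proposition}

\begin{proof}
We assume $k\ge1$ until the last step.

\medskip\noindent\emph{Step 1: attempts.} An \emph{attempt} is a tuple $j_1<\dots<j_k$ with three properties. First, $X_{j_1-1}\in K$. Second, each $\eta\sigma(X_{j_i-1})Z_{j_i}$ is longer than $b-\delta$. Third, the directions of these vectors and the gaps $\eta(j_{i+1}-j_i)$ form an element of $\Theta_{\delta/2}$.

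Let $t_\delta=C\log(1/\delta)$ be a time by which the flow has carried $K$ into the ball of radius $\delta^2/2$ about $0$. An attempt \emph{fails} if the chain enters $K$ within $T/(2\eta)$ steps after $j_k$ without leaving $I$, and then stays in $K'$ for $t_\delta/\eta$ steps. Otherwise it \emph{succeeds}.

We estimate the expected number of successful attempts with $j_1$ within $CT/\eta$ of $W$. There are $(1+o(1))\ell$ such values of $j_1$. Apply \eqref{eq:force} with $r=b-\delta$, and write the sum over the integer gaps as $\eta^{1-k}$ times an integral over matching real gaps. The resulting $\theta$ lie in $\Theta_\delta$. For fixed $\theta$ there are three error terms.
\begin{itemize}
\item The starting condition of Lemma~\ref{lem:local} may fail although $X_{j_1-1}\in K$. By Lemma~\ref{lem:track}(c), the probability of this, averaged over $j_1$, is at most $C\log(1/u)\Lambda(u_1)$.
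\item The exceptional event of Lemma~\ref{lem:local} may occur.
\item After entering $K$, the chain may leave $K'$ within $t_\delta/\eta$ steps. By shadowing and Lemma~\ref{lem:track}(a), this has probability at most $Ct_\delta\lambda\le C\log(1/u)\Lambda(u_1)$.
\end{itemize}
Each error is at most $Cu^{\ep/2}\Lambda(u)$. By Lemma~\ref{lem:N}(c), this is $o_*(1)\P(N^\eta_\theta\ge D)$. On the error events we bound the product in \eqref{eq:force} by $C(\eta\lambda)^k$.

Off these events, success requires $N>D-u^{1+\ep}$. Also, by \eqref{eq:dens} and Lemma~\ref{lem:local}(i), the product is $(1+o_*(1))(\eta\lambda)^k$ times the density of $\fm$. Using Lemma~\ref{lem:N}(c) once more, we find that the expected number is at most
\begin{equation}\label{eq:att}
(1+o_*(1))\,\ell\eta\lambda^kQ_\delta .
\end{equation}

\medskip\noindent\emph{Step 2: exits without a successful attempt.} Fix $\delta$, take $\ep_1$ much smaller than $\delta^2$, and work on the event of Lemma~\ref{lem:track}(d). Put $K_\delta=\{\psi\ge c_0\delta\}$ for a small constant $c_0$. We repeatedly use the following consequence of shadowing. From a given compact subset of $I$, in the absence of large steps and for small $\ep_1$, the chain stays in $I$ and settles in $K$ after $O(1/\eta)$ steps.

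Suppose that $\tau'\in W$. Any stretch of $2T/\eta$ steps before $\tau'$ that has no large step contains a visit to $K$, followed by a visit to $\{|x|\le\delta^2\}$. Let $n_*$ be the last visit to this ball before $\tau'$. Then $\tau'-n_*\le CT/\eta$. Let $j_1<j_2<\cdots$ be the large steps in $(n_*,\tau']$. There are at most $k+1$ of them. Assume that none of their $k$-tuples is a successful attempt.

Up to the $k$th of these steps, the chain stays within $C\delta^2$ of the deterministic path with the same jumps and gaps. In particular, it stays in $K$ before that step, so $j_k$ exists. If $X_{j_k}\notin K_\delta$, the deterministic path ends with $\psi\le2c_0\delta$. By Lemma~\ref{lem:geo}(a) this is impossible for small $\delta$ unless $b_*=b_k$. In that case Lemma~\ref{lem:geo}(b) shows that $(j_1,\dots,j_k)$ is an attempt, provided $c_0$ is small.

This attempt fails by assumption. So the chain enters $K$ at a time $n_1<\tau'$ and stays in $K'$ until $n_1+t_\delta/\eta$. If none of the $j_i$ is later than $n_1+t_\delta/\eta$, then $\tau'$ cannot occur, by shadowing. If $j_{k+1}$ is later, then the chain visits $\{|x|\le\delta^2\}$ before $j_{k+1}$, which contradicts the choice of $n_*$. We conclude that $X_{j_k}\in K_\delta$.

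It follows that $j_{k+1}$ exists. By the choice of $n_*$, all $k$ gaps are bounded by a constant depending on $\delta$. Also, for any prescribed $\ep_2>0$, we must have $\psi(X_{j_{k+1}})<\ep_2$ when $\ep_1$ is small, since otherwise $\tau'$ cannot occur.

Each of the $k+1$ increments is longer than $\delta^2$. This is clear for the last one, because it starts from $\psi\ge c_0\delta/2$. If another were shorter, we could treat it as one more deviation of size $\delta^2$. The remaining $k$ steps would then form an attempt, by the argument above. No large step follows it before $\tau'$, so it would be successful.

Finally, there is no large step before $j_1$, so $|X_{j_1-1}|\le C\ep_1$. The map $x\mapsto\varphi_b(\sigma(x)w)$ is Lipschitz uniformly in $w$, because $\sigma^{-1}$ is bounded. Hence the chain is within $O_\delta(\ep_1)+o(1)$ of the path in the definition of $\CC$ with $w_i=\eta Z_{j_i}$. The pair $(w,t)$ therefore belongs to the closed set on which
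\[
|w_i|\ge c\delta^2,\qquad t_i\le C(\delta),\qquad \psi(z_i)\ge c_0\delta/2\ \ (i\le k),\qquad\psi(z_{k+1})\le2\ep_2 .
\]
This set has finite measure. We have $\P(\eta Z\in\cdot)/(\eta\lambda)\to\mu$ away from $0$. So we may sum over the tuples, apply the portmanteau theorem, and let $\ep_2\to0$. Together with Lemma~\ref{lem:null} and \eqref{eq:att}, this gives
\begin{equation}\label{eq:up2}
\P_x(\tau'\in W)\le\ell\eta\big[(1+o_*(1))\lambda^kQ_\delta+(C_\delta+o(1))\lambda^{k+1}\big],
\end{equation}
where $C_\delta$ is finite and $C_\delta\le\CC$.

\medskip\noindent\emph{Step 3: the lower bound.} We construct two disjoint families of exits.

For the first family, fix $\mathbf j$ and consider the following event. Each $\eta\sigma(X_{j_i-1})Z_{j_i}$ is longer than $b+\delta$; we have $\tau=\tau'\in W$ and $|\psi(X_\tau)|\le\sqrt\delta$; and the $j_i$ are the last $k$ steps up to $\tau$ with increments longer than $b/2$. These events are disjoint for different $\mathbf j$.

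Take $j_1\in W$ at distance at least $T/\eta$ from its right end, and let $\theta\in\Theta_\delta$ match $\mathbf j$. By Lemma~\ref{lem:track}(c), with probability $1-o(1)$ we have $\tau'>n_0$ and $|X_{n_0}|\le u_1$. Given this, Lemma~\ref{lem:local}(iii) and Lemma~\ref{lem:N}(c) show that the event has forced probability at least $(1-o_*(1))\P(N^\eta_\theta\ge D)$. On the part so obtained, $g(X_\tau)=g(\bar z)+o_*(1)$, since $g$ is admissible. By \eqref{eq:force}, the first family contributes at least $\ell\eta\lambda^k(Q_\delta(g)-o_*(1)Q_\delta)$.

For the second family, fix $\delta'>0$. Let $O$ be the open set of $(w,t)$ with
\[
|w_i|>\delta',\qquad t_i<1/\delta',\qquad \psi(z_i)>\delta'\ \ (i\le k),\qquad\psi(z_{k+1})<-\delta',
\]
and let $\CC_{\delta'}(g)$ be the integral defining $\CC(g)$, restricted to $O$. Consider the event that $[0,3\ell]$ contains exactly $k+1$ large steps, that the last one is in $W$, and that their values $\eta Z_j$ and their gaps form a point of $O$. On the event of Lemma~\ref{lem:track}(d), the chain then shadows the corresponding path, and $\tau=\tau'$ is the last large step. By the portmanteau theorem, letting $\ep_1\to0$, this family contributes at least $\ell\eta\lambda^{k+1}(\CC_{\delta'}(g)-o(1))$.

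The exits in the second family have $\psi(X_\tau)<-\delta'/2$. So the families are disjoint once $\sqrt\delta<\delta'/2$, and then
\begin{equation}\label{eq:low2}
\E_x[g(X_\tau);\tau=\tau'\in W]\ge\ell\eta\big[\lambda^k(Q_\delta(g)-o_*(1)Q_\delta)+\lambda^{k+1}(\CC_{\delta'}(g)-o(1))\big].
\end{equation}

\medskip\noindent\emph{Step 4: conclusion for $k\ge1$.} We have $\CC_{\delta'}(g)\uparrow\CC(g)$ as $\delta'\downarrow0$, and $\CC>0$. If $\CC<\infty$, then \eqref{eq:up2} and \eqref{eq:low2} give the proposition. If $\CC=\infty$, the second family alone shows that $\P_x(\tau'\in W)/(\ell\eta\lambda^{k+1})\to\infty$. Since $C_\delta<\infty$, the bound \eqref{eq:up2} forces $Q_\delta/\lambda\to\infty$. The terms of order $\lambda^{k+1}$ are then negligible, and the proposition follows again.

\medskip\noindent\emph{Step 5: the case $k=0$.} Here $\CC<\infty$. An attempt now consists of one step, and we use $r=b$ in place of $b-\delta$. Steps 1 and 3 apply with $\lambda Q_\delta$ in place of $\lambda^kQ_\delta$.

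In Step 2 there is a single large step $w=\eta Z_j$. It starts within $C\ep_1$ of $0$ and lands in $\{\psi<\ep_2\}$. If it is an attempt, it succeeds. If it is not, then either $\psi(\varphi_{b_*}(\sigma(0)w))\le-\delta/4$, or both $|\sigma(0)w|\le b_*+\ep_2$ and $\psi(\sigma(0)w)\le C\ep_2$. The set $\{\sigma(0)w\in\partial I\}$ is $\mu$-null. So, as $\ep_2\to0$, these $w$ have measure at most $\CC+o(1)$. This gives \eqref{eq:up} and completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The assertions about $\CC$ are in Lemma~\ref{lem:null} and Proposition~\ref{prop:block}. Note that $\gamma_\delta\le C\eta\lambda$, so $\epsilon:=\ell\gamma_\delta\to0$. Fix $x\in K$ and put $S_i=\P_x(\tau'>i\ell)$. By Lemma~\ref{lem:track}(c), $S_1\to1$.

On $\{\tau'>(i+1)\ell\}$, the chain visits $K$ within $T/\eta+1$ steps after time $i\ell$. Apply the strong Markov property at the first such visit. Then \eqref{eq:up} gives
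\[
S_{i+1}-S_{i+2}\le(1+o_*(1))\,\epsilon S_i .
\]
In the same way, Lemma~\ref{lem:track}(c) gives $\P_x(\tau'>i\ell,\ X_{i\ell}\notin K)=o(1)$, uniformly in $i$. So the Markov property at time $i\ell$ and \eqref{eq:low} give
\begin{equation}\label{eq:sum}
\E_x\big[g(X_\tau);\ \tau=\tau'\in((i+1)\ell,(i+2)\ell]\big]\ge\epsilon\big(S_i\,\gamma_\delta(g)/\gamma_\delta-o_*(1)\big).
\end{equation}
Taking $g=1$, we obtain $S_{i+1}-S_{i+2}=\epsilon(S_{i+1}+o_*(1))$, uniformly in $i$. Hence $S_i=e^{-\epsilon i}+o_*(1)$.

Now sum \eqref{eq:sum} over $t\le\epsilon i\le t'$, and let $t'\to\infty$ after the limits in $\eta$ and $\delta$. This gives
\[
\E_x[g(X_\tau);\ \tau=\tau',\ \gamma_\delta\tau>t]\ge e^{-t}\gamma_\delta(g)/\gamma_\delta-o_*(1).
\]
The choice $g=1$, $t=0$ shows that $\P_x(\tau\ne\tau')\to0$. Thus $\P_x(\gamma_\delta\tau>t)=e^{-t}+o_*(1)$. Applying the lower bound to both $g$ and $1-g$, we get
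\begin{equation}\label{eq:final}
\E_x[g(X_\tau);\ \gamma_\delta\tau>t]=e^{-t}\gamma_\delta(g)/\gamma_\delta+o_*(1).
\end{equation}

It remains to control the moments. From $I\setminus K$, each step exits with probability at least $c\eta\lambda\ge c\gamma_\delta$. So from any point of $I$, the chain reaches $K\cup I^c$ within $C/\gamma_\delta$ steps with probability at least $3/4$. From $K$, it exits within $3/\gamma_\delta$ steps with probability at least $3/4$, by \eqref{eq:final}. Therefore $\sup_{x\in I}\P_x(\gamma_\delta\tau>C)\le1/2$ for small $\delta$ and $\eta$. Iterating, we see that $\gamma_\delta\tau$ has uniformly exponential tails. Hence $\E_x(\gamma_\delta\tau)^n=n!+o_*(1)$ for every $n\ge1$.

The case $n=1$ is (b). With \eqref{eq:final}, it gives (c). Part (a) follows because its statement does not involve $\delta$. \qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
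Split $Q_\delta$ at $D=Ms$, where $M$ is large. By regularity of the contact, for each $x>0$ the measure $\fm(\,\cdot\cap\{D\le xs\})/s^\rho$ converges weakly to $V_0x^\rho\,\Pi$. So Lemma~\ref{lem:N}(a) gives
\[
\int_{D\le Ms}\P(N^\eta_\theta\ge D)\,d\fm=(V_0A_M+o(1))s^\rho,\qquad A_M=\int\E(N_\theta\wedge M)_+^\rho\,d\Pi .
\]
As $M\to\infty$, $A_M\uparrow A>0$. The limit is finite if $\rho<\alpha$ or $\alpha\ge2$, by the usual moment bounds for stable and Gaussian martingales.

By Lemma~\ref{lem:N}(b) with exponent $\rho+1$, the rest of $Q_\delta$ equals
\[
(1+O(\ep'))\,Y+O_{\ep'}(s^\rho/M),\qquad Y=\int_{Ms<D\le\delta}c_\theta\Lambda(D)\,d\fm .
\]
We let $\eta\to0$, $\delta\to0$, $M\to\infty$ and $\ep'\to0$, in this order.

If $\rho<\alpha$, Potter's bounds and a dyadic decomposition give $Y\le CM^{(\rho-\alpha)/2}s^\rho$. If $\rho>\alpha$, they give $Y\le C\delta^{(\rho-\alpha)/2}\lambda$.

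Let $\rho=\alpha$. The function $r^\alpha H(r)$ is slowly varying. Hence $\lambda=o(J)$, $\Lambda(s)s^\alpha=o(J)$ and $J=\eta^{\alpha-1+o(1)}$. We also have $\int_{D\le u}c_\theta\,d\fm\sim V_0Bu^\alpha$. Integrating by parts against the monotone function $\Lambda$ gives $Y=(V_0B+o_*(1))J$. If $\alpha<2$, then $\Lambda(s)\to1$, so $s^\alpha=o(J)$.

Finally, $s^\rho/\lambda$ grows polynomially if $\rho<\rho_*$, and decays polynomially if $\rho>\rho_*$. Inserting these estimates into Theorem~\ref{thm:main}(b) gives the five cases, provided that $\CC<\infty$ in the last two.

If $\rho>\rho_*$, then $Q_\delta/\lambda$ is bounded, so $\CC<\infty$ by Theorem~\ref{thm:main}. Suppose that $\rho=\rho_*$ and $\alpha>2$. The constant $\CC$ and the contact depend on the noise only through $\alpha$ and $f$. Choose another noise with the same $\alpha$ and $f$ and with $H(r)\sim r^{-\alpha}\log r$. For it $Q_\delta/\lambda$ is bounded, so again $\CC<\infty$.
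\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The flow decreases $|x|$ in $I$, so $b_k=r/k$. Near this threshold, $\Theta_\delta$ consists of configurations with all $e_i=1$ and small gaps. For these,
\[
D=r-kb+\sum_{i=1}^{k-1}|a(ib)|\,t_i+O(|t|^2).
\]
As $t\to0$, the density of $\fm$ tends to $\prod_{i=0}^{k-1}f(1)(\sigma(ib)/b)^\alpha$. The formula for the volume of a simplex gives $\rho=k-1$ and the value of $V_0$, and $\Pi$ is the point mass at $t=0$. At that point $p_t=e^{-a'(0)t}$ for $t<0$, and $p_t=\one\{a(r)=0\}e^{-a'(r)t}$ for $t>0$. This identifies $N$.

If $kb=r+\zeta s$, then $\fm(\Theta_\delta\cap\{D\le xs\})/s^{k-1}\to V_0(x+\zeta)_+^{k-1}$ for $x\ne-\zeta$. Also $\fm(\Theta_u)\le Cu^{k-1}$ for $s\le u\le\delta$. The preceding proof now applies with $N+\zeta$ in place of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Again the flow decreases $|x|$ in $I$, so $b_k=r/k$. Moreover, $D=0$ exactly when all gaps vanish and all $e_i$ equal a direction $e$ with $re\in\partial I$. Near such a point, write $I=\{|x|<\varrho(x/|x|)\}$. Then $\psi$ is a positive continuous multiple of $\varrho(x/|x|)-|x|$.

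Let $e$ now be the direction of $\sum_ie_i$. Since $|\sum_ie_i|^2=k^2-\sum_{i<j}|e_i-e_j|^2$, the shortfall $D$ equals, up to that multiple and a factor $1+o(1)$,
\[
\big(\varrho(e)-r\big)+\frac b{2k}\sum_{i<j}|e_i-e_j|^2+\sum_{i=1}^{k-1}|a(ibe)\cdot e|\,t_i .
\]
There are $k-1$ gaps, which enter linearly, and $(k-1)(m-1)$ relative angles, which enter through a positive definite quadratic form. The $m-1$ coordinates of $e$ are free for the ball, and enter through a positive definite quadratic form in the second case. Rescale the linear variables by $u$ and the quadratic ones by $\sqrt u$. The density of $\fm$ is continuous and positive, so dominated convergence gives regular contact of the stated orders.
\end{proof}

\end{document}
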